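# Two sharp thresholds for the average order of a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $o(G)$ be the average order of the elements of a finite group $G$. Herzog, Longobardi and Maj proved that $o(G)<o(A_5)$ forces $G$ to be solvable. We determine how far the average order continues to control the non-solvable part of $G$ and the primes dividing $|G|$. If $o(G)\le c<\frac{39}{2}$, then the index of the solvable radical of $G$ is bounded in terms of $c$. If $o(G)\le c<8$, then the prime divisors of $|G|$ are bounded in terms of $c$. The constants $\frac{39}{2}$ and $8$ are both best possible.

## 1. Introduction.

All groups in this paper are finite. Writing $|g|$ for the order of an element $g$, we put
$$o(G)=\frac1{|G|}\sum_{g\in G}|g|.$$
Jaikin-Zapirain [9] used this average to bound the number of conjugacy classes of a nilpotent group from below. Khukhro, Moretó and Zarrin [10] conjectured the following criterion, and Herzog, Longobardi and Maj [7] proved it.

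**Theorem.** *If $o(G)<o(A_5)=\frac{211}{60}$, then $G$ is solvable.*

Later work gave a criterion for supersolvability, a characterization of $A_5$, and a classification of the groups with $o(G)<o(S_4)$ (see [13], [14] and [17]). All these results concern average orders of at most $\frac{211}{60}$.

A bound on $o(G)$ does not in general make $G$ nearly solvable, since every direct power of $A_5$ has average order below $30$. It is therefore natural to ask at which value the control ends. Our first theorem gives the answer. We denote the solvable radical of $G$ by $R(G)$.

**Theorem A.**

1. *If $o(G)\le c<\frac{39}2$, then $|G:R(G)|$ is bounded in terms of $c$.*
2. *There are infinitely many groups $G$ with $R(G)=1$ and $o(G)<\frac{39}2$.*

Thus the values below $\frac{39}2$ taken by $o$ on non-trivial groups with trivial solvable radical form an increasing sequence, and each value is taken by finitely many groups. By [7] the first term of this sequence is $\frac{211}{60}$. By Theorem A its limit is $\frac{39}2$.

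A key step in [7] shows that a small average order excludes large primes from the non-abelian composition factors. Our second theorem finds the exact range in which large primes are excluded from the whole group.

**Theorem B.**

1. *If $o(G)\le c<8$, then the prime divisors of $|G|$ are bounded in terms of $c$.*
2. *If $c>8$, then every prime divides the order of some solvable group $G$ with $o(G)<c$.*

In particular,
$$\lim_{p\to\infty}\ \inf\{o(G)\ :\ p\text{ divides }|G|\}=8,$$
where $p$ runs over the primes.

The proofs use the classification of finite simple groups, and we do not make the bounds explicit. We do not know what happens in Theorem B at $c=8$. We also do not know whether $o(G)\le c<8$ bounds the exponent of $G$.

Our notation is as follows. Simple groups are non-abelian. The symbols $\Pr$ and $\mathbb E$ refer to a uniformly distributed element $g$ of the group under discussion, so that $o(G)=\mathbb E|g|$. A quantity is *$(a,b)$-bounded* if it is at most some function of $a$ and $b$. Modules are finite-dimensional, and $\mathbb CG$-modules are taken to be unitary. For a $G$-module $V$ we put
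$$\operatorname{fix}(G,V)=\Pr\big(C_V(g)\ne0\big).$$

Section 2 lists the results that we quote, and Section 3 contains three lemmas needed for Theorem B.

Section 4 studies the element orders in the cosets of a simple group in its automorphism group. The constant $\frac{39}2$ arises there from an inequality for Frobenius–Schur indicators. The extremal groups are extensions of direct powers of $A_6$ by $Q_8\times C_2$.

Section 5 proves the following result on linear groups, which is the main step towards Theorem B.

**Theorem 5.3.** *For all $C,\varepsilon>0$ there is $\delta>0$ with the following property. If $o(G)\le C$ and $\Pr(|g|\le7)\ge\varepsilon$, then $\operatorname{fix}(G,V)\ge\delta$ for every non-zero $\mathbb CG$-module $V$.*

By Lemma 3.3, the number $7$ cannot be replaced by $8$. Theorems A and B are proved in Section 6.

We end the introduction with some elementary properties of $o(G)$.

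**Lemma 1.1.** *Let $G$ be a group.*

1. *If $N\trianglelefteq G$, then $o(G/N)\le o(G)$. If $H\le G$, then $o(H)\le|G:H|\,o(G)$.*
2. *We have $\Pr(|g|>t)\le o(G)/t$ for all $t>0$.*
3. *A cyclic subgroup $Z$ of $Z(G)$ has order at most $8\,o(G)^2$.*
4. *If $o(G)\le C$, then the kernel of a $\mathbb CG$-module of dimension $n$ has $(C,n)$-bounded index in $G$.*

*Proof.* Parts (1) and (2) follow from the definition.

(3) A coset of $Z$ contains at most $k$ solutions of $x^k=1$. Hence it contains at most $t^2$ elements of order at most $t$. For $t=2\,o(G)$, at least half of the elements of $G$ have order at most $t$. Thus $|Z|\le2t^2$.

(4) By (1) we may assume that $G\le GL_n(\mathbb C)$. By Jordan's theorem [8, Theorem 14.12], $G$ has an abelian subgroup $A$ of $n$-bounded index. The group $A$ is generated by $n$ elements, and their orders are $(C,n)$-bounded by (1) and (3). ∎

## 2. Some known results.

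The first result is due to Larsen and Shalev [11]. We state it for power words only.

**Proposition 2.1.** *Let $n\ge1$ and $\varepsilon>0$. If $\Pr(g^n=1)\ge\varepsilon$ in a group $G$, then the non-abelian composition factors of $G$ have $(n,\varepsilon)$-bounded order.*

Taking $n=\lceil2C\rceil!$ and $\varepsilon=\frac12$, and using Lemma 1.1(2), we obtain the following.

**Corollary 2.2.** *If $o(G)\le C$, then the non-abelian composition factors of $G$ have $C$-bounded order.*

Let $S$ be a simple group. We regard an element $\alpha\in\operatorname{Out}(S)$ as a coset of $S$ in $\operatorname{Aut}(S)$, and we put
$$e(\alpha)=\operatorname{lcm}\{|a|:a\in\alpha\}.$$
Bors [1, Theorem 1.1.2(1) and Proposition 2.9(3)] showed that the map $x\mapsto x^n$ is not constant on any such coset if $n$ is odd or $n\in\{2,4,6,10\}$. This gives the next statement.

**Proposition 2.3.** *If $S$ is simple and $\alpha\in\operatorname{Out}(S)$, then $e(\alpha)=8$ or $e(\alpha)\ge12$.*

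The following facts can be found in [6] and the Atlas [3].

**Proposition 2.4.**

1. *The simple groups whose orders have fewer than four prime divisors are $A_5$, $A_6$, $L_2(7)$, $L_2(8)$, $L_2(17)$, $L_3(3)$, $U_3(3)$ and $U_4(2)$. Each has exponent at least $30$. Their outer automorphism groups have order $2$, except for $A_6$ and $L_2(8)$. The group $L_2(8)$ has exponent $126$, and $|\operatorname{Out}(L_2(8))|=3$.*
2. *We have $\operatorname{Out}(A_6)=\{1,\sigma,\rho,\mu\}\simeq C_2\times C_2$, where $\sigma$, $\rho$ and $\mu$ are the outer cosets of $S_6$, $PGL_2(9)$ and $M_{10}$. Moreover,*
$$e(1)=60,\qquad e(\sigma)=12,\qquad e(\rho)=40,\qquad e(\mu)=8.$$

We also need two facts from character theory (see Chapter 4 and Corollary 6.17 of [8]).

**Proposition 2.5.** *Let $\chi\in\operatorname{Irr}(G)$.*

1. *The indicator $\nu(\chi)=\mathbb E\,\chi(g^2)$ is $0$, $1$ or $-1$. If $\nu(\chi)=-1$, then $\chi(1)\ge2$.*
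2. *If $N\trianglelefteq G$ and $\chi_N$ is irreducible, then $\beta\chi$ is irreducible for every $\beta\in\operatorname{Irr}(G/N)$.*

For standard facts about groups of Lie type and their automorphisms we refer to [4].

## 3. Some preliminary results.

If $V$ is a $\mathbb CG$-module, then $G$ acts on $\operatorname{End}V$ by conjugation and preserves the inner product $\operatorname{tr}(xy^*)$. For subspaces $U$ and $B$ of $\operatorname{End}V$, we write $UB$ for the span of the products $ub$ with $u\in U$ and $b\in B$. The first lemma is an instance of the principle that a doubly stochastic operator does not decrease rank (see Gurvits [5]).

**Lemma 3.1.** *Let $V$ be an irreducible $\mathbb CG$-module, and let $U\ne0$ and $B$ be submodules of $\operatorname{End}V$. Then $\dim UB\ge\dim B$.*

*Proof.* Let $u_1,\dots,u_r$ be an orthonormal basis of $U$. The operators $\sum u_iu_i^*$ and $\sum u_i^*u_i$ do not depend on the choice of this basis, so they commute with $G$. Hence they are scalars, and they have the same positive trace. After rescaling the $u_i$ we may assume that both are the identity.

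Let $L_i$ be left multiplication by $u_i$ on $\operatorname{End}V$, and let $\Pi$ be the orthogonal projection onto $B$. The operator $T=\sum L_i\Pi L_i^*$ satisfies $0\le T\le\sum L_iL_i^*=1$, and its image lies in $UB$. Therefore
$$\dim UB\ge\operatorname{rank}T\ge\operatorname{tr}T=\operatorname{tr}\Big(\Pi\sum L_i^*L_i\Big)=\dim B.\qquad∎$$

**Lemma 3.2.** *Let $o(H)\le C$, and let $W$ be an irreducible $\mathbb CH$-module on which $H'$ acts by scalars. Then $\operatorname{fix}(H,W)\ge\delta$ for some $\delta>0$ depending only on $C$.*

*Proof.* We may assume that $W$ is faithful. Then $Z(H)$ is cyclic, and its order $z$ is $C$-bounded by Lemma 1.1(3). Since $H'\le Z(H)$, we have $[x^z,y]=[x,y]^z=1$ for all $x,y\in H$. So the exponent of $H$ divides $z^2$.

By Ramsey's theorem, there is a $z$-bounded integer $d$ with the following property. Every sequence $h_1,\dots,h_d$ in $H$ has a subsequence $k_1,\dots,k_{2z^2+2}$ such that all the commutators $[k_i,k_j]$ with $i<j$ are equal.

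The $z^2+1$ elements $a_i=k_{2i-1}k_{2i}^{-1}$ then commute with each other, so they have a common eigenvector. Two of them, say $a_i$ and $a_j$, have the same eigenvalue on it, and $a_ia_j^{-1}$ fixes it. Hence some product $h_rh_s^{-1}h_th_u^{-1}$ with four distinct indices has a non-zero fixed vector.

If $h_1,\dots,h_d$ are independent and uniformly distributed, then each such product is uniformly distributed. It follows that $d^4\operatorname{fix}(H,W)\ge1$. ∎

The next lemma supplies the examples for Theorem B. Its groups play the part that Wall's secretive groups [15] play in [10]. The construction is closely related to that of Yankovskiy [16], who found $2$-groups of exponent $8$ in which almost all fourth powers are trivial. We need the opposite behaviour.

**Lemma 3.3.** *For every $n\ge1$ there is a $2$-group $P$ with a central involution $z$ and a normal subgroup $P_0$ of index $2^n$, such that $g^4=1$ for $g\in P_0$ and $g^4=z$ for $g\in P\setminus P_0$.*

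*Proof.* Let $E=\mathbb F_2^n$. For $1\le i\le n$ and $x\in E$, put $\phi_i(x)=1$ if the first non-zero coordinate of $x$ is the $i$-th, and $\phi_i(x)=0$ otherwise.

Let $A$ be the group of order $2^{1+n2^n}$ generated by a central involution $z$ and involutions $a_{i,x}$, for $1\le i\le n$ and $x\in E$, with
$$[a_{i,x},a_{i,y}]=z^{\phi_i(x+y)},\qquad[a_{i,x},a_{j,y}]=1\quad(i\ne j).$$
An element $t\in E$ acts on $A$ by fixing $z$ and sending $a_{i,x}$ to $a_{i,x+t}$.

Let $g=at\in A\rtimes E$, where $a\equiv\prod a_{i,x}^{u_{i,x}}$ modulo $\langle z\rangle$. Put $\Lambda_i(g)=\sum_xu_{i,x}\in\mathbb F_2$. Each $\Lambda_i$ is a homomorphism. Since $a^2=(a^t)^2\in\langle z\rangle$, we have $g^4=(aa^t)^2=[a,a^t]=z^f$, where
$$f=\sum_i\sum_{x,y}u_{i,x}u_{i,y}\,\phi_i(x+y+t)=\sum_i\phi_i(t)\Lambda_i(g).$$
The last equality holds because the terms with $x\ne y$ cancel in pairs.

Let $P$ be the subgroup of all $g=at$ such that $\Lambda_i(g)=t_i$ for every $i$. It contains $z$ and maps onto $E$. Put $P_0=P\cap A$. For $g\in P$ we get $f=\sum_i\phi_i(t)t_i$, which is $1$ if $t\ne0$ and $0$ if $t=0$. ∎

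## 4. Cosets of simple groups.

Throughout this section $S$ is a simple group. Cosets consisting of $2$-elements have been studied before, and the exceptional behaviour of $M_{10}$ is known (see [2] and the references there). We include a proof of the statement that we need.

**Lemma 4.1.** *If $S\not\simeq A_6$, then $e(\alpha)\ge12$ for all $\alpha\in\operatorname{Out}(S)$.*

*Proof.* By Proposition 2.3, it suffices to assume that $e(\alpha)=8$ and to deduce that $S\simeq A_6$. Clearly $\alpha$ is a non-trivial $2$-element of $\operatorname{Out}(S)$.

Suppose that $\alpha$ fixes the $S$-class of an element $x\ne1$ of odd order. Then some $a\in\alpha$ commutes with $x$, and $ax\in\alpha$ is not a $2$-element. Therefore
$$\alpha\text{ fixes no class of non-trivial elements of odd order in }S.\tag{$*$}$$
Brauer's permutation lemma, applied to the $2$-modular character table, now shows that $\alpha$ fixes no non-trivial irreducible $2$-Brauer character of $S$.

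If $S=A_n$ with $n\ne6$, then the class of $3$-cycles contradicts $(*)$. If $S$ is sporadic or the Tits group, then by [3] the outer coset, when it exists, contains an element of order divisible by $3$.

In the remaining cases $S$ is of Lie type, where we regard $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $L_2(9)$, $U_3(3)$ and $L_2(8)$. In characteristic $2$ the Steinberg character is invariant under $\operatorname{Aut}(S)$ and irreducible modulo $2$, which is impossible. So the characteristic $p$ is odd. Also $S\ne{}^2G_2(q)$, since $|\operatorname{Out}(S)|$ is even.

Suppose that $S\ne L_2(q)$. Define a set $X$ of $p$-elements as follows.

- If $S$ is symplectic, then $X$ consists of the non-trivial elements of a short root subgroup.
- If $S=G_2(3^f)$, then $X$ consists of the elements $x_{2a+b}(s)x_{3a+2b}(t)$ with $st\ne0$, where $a$ and $b$ are the short and the long simple root.
- In all other cases, $X$ consists of the non-trivial elements of the long root subgroup which is the centre of the standard Sylow $p$-subgroup.

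In each case $X$ is a single orbit of the Cartan subgroup of $S$. For $G_2(3^f)$ this holds because $2a+b$ and $3a+2b$ form a basis of the weight lattice. Moreover, $X$ is preserved by the standard diagonal, field and graph automorphisms. This contradicts $(*)$.

Hence $S=L_2(q)$ with $q$ odd. If $p\ne3$, then the elements of order $3$ form one class, so $p=3$. Field automorphisms fix both classes of elements of order $3$. Therefore $\alpha$ consists of the projective semilinear maps $A\varphi$, where $\varphi$ is a fixed field automorphism and $\det A$ is a non-square.

Let $\varphi$ have order $m$, write $q=q_0^m$, and let $\omega$ generate $\mathbb F_q^\times$. For $A=\operatorname{diag}(\omega,1)$, the element $A\varphi$ has order $m(q_0-1)$. This number divides $8$, so either $q=9$, or $q=81$ and $m=4$.

In the latter case, replacing $\alpha$ by its inverse if necessary, we may assume that $\varphi$ is the cubing map. The matrix $A=\begin{pmatrix}0&1\\\omega&0\end{pmatrix}$ has non-square determinant, and $(A\varphi)^4=\operatorname{diag}(\omega^{30},\omega^{10})$ has projective order $4$. Thus $A\varphi$ has order $16$, a contradiction. So $S=L_2(9)\simeq A_6$. ∎

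**Lemma 4.2.** *Let $O\le\operatorname{Out}(S)$. The mean of $e(\alpha)$ over $\alpha\in O$ is at least $20$. If $S\simeq A_6$, then it is at least $30$.*

*Proof.* For the five subgroups of $\operatorname{Out}(A_6)$, Proposition 2.4(2) gives the means $60$, $36$, $50$, $34$ and $30$.

Let $S\not\simeq A_6$. We claim that
$$\exp S\ge8\,|\operatorname{Out}(S)|+12.\tag{$**$}$$
Together with Lemma 4.1, this gives $\sum_{\alpha\in O}e(\alpha)\ge8|O|+12+12(|O|-1)=20|O|$, as required.

For the groups in Proposition 2.4(1), the claim is immediate. Every other simple group has exponent at least $210$, so we may assume that $|\operatorname{Out}(S)|\ge25$. Then $S$ is of Lie type over $\mathbb F_q$, where $q=p^f$.

If $S$ is $L_2(q)$ or a Suzuki group, then $|\operatorname{Out}(S)|\le2f$. Hence $f\ge13$ and $\exp S\ge(q-1)/2\ge16f+12$.

In all other cases $S$ involves $L_2(q)$, and
$$|\operatorname{Out}(S)|\le2f(q+1)\quad(q\text{ even}),\qquad|\operatorname{Out}(S)|\le2f\max\{q+1,12\}\quad(q\text{ odd}).$$
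So $q\in\{8,9\}$ or $q\ge13$. By Zsigmondy's theorem, $|S|$ is divisible by a primitive prime divisor $r$ of $q^k-1$ for some $k\in\{3,4,6\}$. This prime does not divide $|L_2(q)|$, and so $r\ge5$ and $\exp S\ge r\exp L_2(q)$.

- If $q$ is even, then $\exp S\ge10(q^2-1)\ge(16f+2)(q+1)$.
- If $q\ge13$ is odd, then $\exp S\ge\frac{15}4(q^2-1)\ge(16f+1)(q+1)$.
- If $q=9$, then $r\ge7$ and $\exp S\ge420>8\cdot48+12$.

In each case $(**)$ follows. ∎

Let $K\le G$, and let $\pi\colon K\to\operatorname{Out}(S)$ be a homomorphism. We define the *weight* of $g\in G$ with respect to $(K,\pi)$ by
$$w(g)=\begin{cases}e(\pi(g))&\text{if }g\in K,\\2\,e(\pi(g^2))&\text{if }g\notin K\text{ and }g^2\in K,\\24&\text{otherwise.}\end{cases}$$

**Proposition 4.3.** *For all $G$, $K$ and $\pi$ as above, $\mathbb E\,w(g)\ge\frac{39}2$.*

*Proof.* If $S\not\simeq A_6$, then $w\ge24$ outside $K$ by Lemma 4.1, and the mean of $w$ on $K$ is at least $20$ by Lemma 4.2.

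Let $S\simeq A_6$. Let $\lambda\colon K\to\{\pm1\}$ be the composition of $\pi$ with the character of $\operatorname{Out}(A_6)$ whose kernel is $\{1,\rho\}$. Consider the disjoint sets
$$A=\{g\in G:g^2\in K,\ \pi(g^2)=\mu\},\qquad B=\{g\in G:g^2\in\ker\lambda\},$$
and put $a=|A|/|G|$ and $b=|B|/|G|$. Note that $K\subseteq B$.

We have $w=16$ on $A$, and $w=24$ outside $A\cup B$. Moreover, $w\ge80$ on $B\setminus K$, and the mean of $w$ on $K$ is at least $30$. Hence
$$\mathbb E\,w(g)\ge16a+30b+24(1-a-b)=24-(a+b)-7(a-b).$$

The induced character $\theta=\lambda^G$ has degree $n=|G:K|$. By Proposition 2.5(1), it has at most $n/2$ irreducible constituents with indicator $-1$, counted with multiplicity. Extending $\lambda$ by zero outside $K$, we get
$$-\frac n2\le\mathbb E\,\theta(g^2)=n\,\mathbb E\,\lambda(g^2)\le n(b-a).$$
Thus $a-b\le\frac12$. Since also $a+b\le1$, we conclude that $\mathbb E\,w(g)\ge24-1-\frac72=\frac{39}2$. ∎

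The case of equality leads to the following groups.

**Lemma 4.4.** *For every $m\ge1$ there is a group $G_m$ with $A_6^{4m}\le G_m\le\operatorname{Aut}(A_6^{4m})$ and $o(G_m)<\frac{39}2$.*

*Proof.* Let $Q=Q_8\times C_2$ and $Z=Z(Q)$, and let $z$ be the involution of $Q_8$. Each of the twelve elements of $Q\setminus Z$ has square $z$. Identify $Z$ with $\operatorname{Out}(A_6)$ in such a way that $z=\mu$.

The standard embedding of $Q$ in $Z\wr(Q/Z)$ makes $Q$ a subgroup of
$$\operatorname{Out}(A_6)\wr S_4=\operatorname{Out}(A_6^4).$$
Since $Z$ is central, it sends $y\in Z$ to $(y,y,y,y)$. Embed $Q$ diagonally in $\operatorname{Out}(A_6^4)^m\le\operatorname{Out}(A_6^{4m})$, and let $G_m$ be its preimage in $\operatorname{Aut}(A_6^{4m})$.

An element of $G_m$ lying over $y\in Z$ acts on each factor $A_6$ as an element of the coset $y$. So its order divides $e(y)$. An element lying over $Q\setminus Z$ has its square over $\mu$, so its order divides $16$. Therefore
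$$o(G_m)<\frac{60+12+40+8+12\cdot16}{16}=\frac{39}2,$$
where the inequality is strict because of the identity element. ∎

## 5. Linear groups in which few elements have eigenvalue 1.

For an irreducible $\mathbb CG$-module $V$ with character $\chi$, we write $\tau=\chi/\chi(1)$. The first lemma follows the idea of the Isaacs–Passman theorem on groups with bounded character degrees (see Chapter 12 of [8]).

**Lemma 5.1.** *Let $o(G)\le C$, and let $V$ be an irreducible $\mathbb CG$-module. Suppose that all irreducible constituents of $\operatorname{End}V$ have dimension at most $d$. Then there are a subgroup $H$ of $(C,d)$-bounded index in $G$ and an irreducible $H$-submodule of $V$ on which $H'$ acts by scalars.*

*Proof.* We use induction on $d$. If $d=1$, then $G'$ centralizes $\operatorname{End}V$, and we take $H=G$.

Let $d>1$. We may assume that $\operatorname{End}V$ has an irreducible submodule $U$ of dimension $d$. Its kernel $N$ has $(C,d)$-bounded index by Lemma 1.1(4).

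Suppose that some irreducible submodule $U_1$ of $\operatorname{End}V$ of dimension $d$ remains irreducible on restriction to $N$. Then $U\otimes U_1$ is irreducible by Proposition 2.5(2). It maps onto $UU_1$, which is non-zero by Lemma 3.1. So $\operatorname{End}V$ has an irreducible submodule of dimension $d^2>d$, a contradiction.

Hence all irreducible $N$-constituents of $\operatorname{End}V$ have dimension less than $d$. The same is true of $\operatorname{End}V_1$, where $V_1$ is an irreducible $N$-submodule of $V$. Since $o(N)\le C|G:N|$, induction applies to $N$ and $V_1$. ∎

The next result is a counterpart, for a single representation, of Mann's theorem [12] on groups with many involutions.

**Proposition 5.2.** *For all $C,\eta>0$ there is $\delta>0$ with the following property. If $o(G)\le C$ and $V$ is an irreducible $\mathbb CG$-module with $\mathbb E\,|\tau(g^2)|^2\ge\eta$, then $\operatorname{fix}(G,V)\ge\delta$.*

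*Proof.* Put $n=\dim V$ and $D=\lceil2/\eta\rceil$. For $t\ge1$, let $B(t)$ be the sum of all irreducible submodules of $\operatorname{End}V$ of dimension at most $t$.

The character of $\operatorname{End}V$ is $\chi\bar\chi=\sum_\psi m_\psi\psi$, where $\psi$ runs over $\operatorname{Irr}(G)$. By Proposition 2.5(1),
$$\frac{2n^2}D\le\mathbb E\,|\chi(g^2)|^2=\sum_\psi m_\psi\nu(\psi)\le\sum_\psi m_\psi.$$
The characters of degree greater than $D$ contribute at most $n^2/D$ to the last sum. Hence
$$\dim B(D)\ge n^2/D.$$

Define $D_0=D$ and $D_{j+1}=D^2D_j^2$. We claim that for some $j\in\{0,\dots,D\}$, no irreducible constituent of $\operatorname{End}V$ has dimension in the interval $(D_j,D_j^2]$.

Otherwise, choose an irreducible submodule $U_j$ with dimension in this interval for each $j$. Every irreducible constituent $Y$ of $U_jB(D)$ occurs in $U_j\otimes X$ for some irreducible $X$ of dimension at most $D$. Then $U_j$ occurs in $Y\otimes X^*$, and so
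$$\frac{D_j}D<\dim Y\le DD_j^2=\frac{D_{j+1}}D.$$
Therefore no two of the $D+1$ modules $U_jB(D)$ have a common constituent, and their sum is direct. By Lemma 3.1, each has dimension at least $n^2/D$. This is impossible, since $\dim\operatorname{End}V=n^2$, and the claim follows.

For this $j$ put $B=B(D_j)$. Then $BB\subseteq B(D_j^2)=B$. Since $B$ contains $1$ and is closed under adjoints, it is a $G$-invariant semisimple subalgebra of $\operatorname{End}V$. Let $B^c$ be its centralizer.

The group $G$ permutes the homogeneous components of the $B$-module $V$ transitively. Say there are $t$ of them, each a sum of $y$ irreducible modules of dimension $x$. Then
$$n=txy,\qquad\dim B=tx^2,\qquad\dim B^c=ty^2=\frac{n^2}{\dim B}\le D.$$
By Lemma 1.1(4), the kernel $N$ of the action of $G$ on $B^c$ has $(C,\eta)$-bounded index. By the double centralizer theorem, $N$ acts on $V$ by elements of $B$.

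Let $X$ be an irreducible $B$-submodule of $V$, and let $V_1$ be an irreducible $N$-submodule of $X$. Restriction is a surjective homomorphism of $N$-modules $B\to\operatorname{End}X$, and $\operatorname{End}V_1$ is a summand of $\operatorname{End}X$. So all irreducible constituents of $\operatorname{End}V_1$ have dimension at most $D_j$.

Lemma 5.1, applied to $N$ and $V_1$, gives a subgroup $H$ of $(C,\eta)$-bounded index in $G$ and an irreducible $H$-submodule $W$ of $V$ on which $H'$ acts by scalars. We have
$$o(H)\le C|G:H|\qquad\text{and}\qquad\operatorname{fix}(G,V)\ge\frac{\operatorname{fix}(H,W)}{|G:H|},$$
so Lemma 3.2 completes the proof. ∎

We can now prove the theorem stated in the introduction.

*Proof of Theorem 5.3.* Suppose that the theorem fails for some $C$ and $\varepsilon$. Then there is a sequence of pairs $(G,V)$ satisfying the hypotheses, along which $\operatorname{fix}(G,V)\to0$. All limits below are taken along this sequence. Passing to submodules, we may assume that each $V$ is irreducible. Put $n=\dim V$.

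The index of the kernel of $V$ tends to infinity, so $n\to\infty$ by Lemma 1.1(4). Hence $\mathbb E\,|\tau(g)|^2=n^{-2}\to0$. By Proposition 5.2, also $\mathbb E\,|\tau(g^2)|^2\to0$.

A cyclic group of order at most $7$ has at most six generators. Therefore we may choose numbers $\eta\to0$ and, far enough along the sequence, sets $\Omega\subseteq G$ with $|\Omega|\ge\frac\varepsilon2|G|$, such that every $g\in\Omega$ satisfies the following conditions:

- $|g|\le7$ and $C_V(g)=0$;
- $|\tau(y)|\le\eta$ and $|\tau(y^2)|\le\eta$ for every generator $y$ of $\langle g\rangle$.

Let $g\in\Omega$. Since $C_V(g)=0$, we have $\sum_{y\in\langle g\rangle}\tau(y)=0$. If $|g|\ne6$, then every non-trivial element of $\langle g\rangle$ is a generator or the square of a generator. This gives $1\le6\eta$, which is eventually false. So we may assume that all $g\in\Omega$ have order $6$, and then
$$|1+\tau(g^3)|\le4\eta.$$

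For $x\in\operatorname{End}V$ put $\|x\|^2=\frac1n\operatorname{tr}(xx^*)$. For $g\in\Omega$ we have $\|g^3+1\|^2=2+2\tau(g^3)\le8\eta$. Fix $g_0\in\Omega$ and let $s=g_0^3$. Then
$$\|gs-g^4\|=\|s-g^3\|\le2\sqrt{8\eta}\qquad\text{for all }g\in\Omega.$$

Let $T=4C/\varepsilon$. By Lemma 1.1(2), at least $\frac\varepsilon4|G|$ elements of $\Omega s$ have order at most $T$. Since $\operatorname{fix}(G,V)\to0$, we may eventually choose such an element $h=gs$, with $g\in\Omega$, for which $C_V(h)=0$. Every eigenvalue of $h$ is then at distance at least $4/T$ from $1$.

Let $\Pi$ be the orthogonal projection onto $C_V(g^4)$. As $g^4$ has order $3$,
$$\|\Pi\|^2=\frac{1+\tau(g^2)+\tau(g^4)}3\ge\frac{1-2\eta}3.$$
It follows that
$$\frac4T\sqrt{\frac{1-2\eta}3}\le\|(h-1)\Pi\|=\|(h-g^4)\Pi\|\le2\sqrt{8\eta}.$$
Since $T$ is fixed and $\eta\to0$, this is a contradiction. ∎

## 6. Proofs of Theorem A and Theorem B.

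*Proof of Theorem A.* The groups of Lemma 4.4 have trivial solvable radical, so they prove (2).

For (1), we may assume by Lemma 1.1(1) that $R(G)=1$. Then the socle of $G$ is a direct product of simple groups, and $G$ embeds in its automorphism group. By Corollary 2.2, the simple factors have $c$-bounded order. So it suffices to bound the number $m\ge1$ of factors isomorphic to a given simple group $S$.

Let $M=S_1\times\dots\times S_m$ be the product of these factors, and identify each $S_i$ with $S$. Put $u=|\operatorname{Aut}(S)|$. Conjugation gives homomorphisms
$$\pi_i\colon N_G(S_i)\to\operatorname{Out}(S).$$
Let $w_i$ be the weight with respect to $(N_G(S_i),\pi_i)$, and let $\bar w=\frac1m\sum_iw_i$. These functions are constant on the cosets of $M$ and are at most $2u$. By Proposition 4.3,
$$\mathbb E\,\bar w(g)\ge\frac{39}2.$$
We shall show that, for large $m$, the order of an element is rarely much smaller than its value under $\bar w$.

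Fix $g\in G$ and a positive integer $k$. In each cycle of $g$ on $\{S_1,\dots,S_m\}$ choose one factor $S_i$. If the cycle has length $\ell$, call $(\ell,\pi_i(g^\ell))$ its *type*. If $S_j$ lies in a cycle of type $(\ell,\alpha)$, then
$$w_j(g)\le\ell\,e(\alpha).$$
Indeed, equality holds for $\ell\le2$, while for $\ell\ge3$ we have $\ell\,e(\alpha)\ge24$ by Proposition 2.3.

There are at most $24u$ types with $\ell<24$. Call such a type *frequent* if at least $k$ cycles have this type, and *rare* otherwise. At most $576uk$ factors lie in cycles of rare type.

Now let $x$ be uniformly distributed in $M$. Consider a cycle of type $(\ell,\alpha)$ with chosen factor $S_i$. Then $\ell$ divides $|gx|$, and
$$(gx)^\ell=g^\ell\,x^{g^{\ell-1}}\cdots x^g\,x.$$
The $S_i$-component of $x^{g^{\ell-1}}\cdots x^gx$ involves each coordinate of $x$ in the cycle exactly once, and no other coordinates. So the automorphism of $S_i$ induced by $(gx)^\ell$ is uniformly distributed in the coset $\alpha$. The automorphisms belonging to different cycles are independent.

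Consequently, outside an event of probability at most $24u^2(1-1/u)^k$, the following holds: for every frequent type $(\ell,\alpha)$, every element of $\alpha$ is induced in this way on some cycle of that type. In that case $\ell\,e(\alpha)$ divides $|gx|$ for every frequent type $(\ell,\alpha)$. If $S_j$ lies in a cycle of length at least $24$, then $|gx|\ge24=w_j(g)$ in any case.

So, outside the exceptional event, $|gx|\ge w_j(g)$ for all but at most $576uk$ indices $j$. Hence
$$|gx|\ge\bar w(g)-\frac{1152\,u^2k}m.$$
On the exceptional event we use the trivial bound $|gx|\ge\bar w(g)-2u$. Averaging over $x$ and $g$, we obtain
$$c\ge o(G)\ge\frac{39}2-\frac{1152\,u^2k}m-48u^3\Big(1-\frac1u\Big)^k.$$

Since $u$ is $c$-bounded, we may choose a $c$-bounded $k$ for which the last term is less than $\frac12\left(\frac{39}2-c\right)$. The inequality then shows that $m$ is $c$-bounded. ∎

*Proof of Theorem B.* (1) Let $o(G)\le c<8$, and let $p$ be a prime dividing $|G|$. By Corollary 2.2, we may assume that $p$ does not divide the order of any non-abelian composition factor of $G$.

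By Lemma 1.1(1), we may replace $G$ by a smallest quotient of order divisible by $p$. A minimal normal subgroup $V$ of $G$ is then an elementary abelian $p$-group, and $G/V$ is a $p'$-group. By the Schur–Zassenhaus theorem, $G=V\rtimes P$ for some subgroup $P$.

In the group $P$ we have $c\ge o(P)\ge8-7\Pr(|g|\le7)$, and therefore
$$\Pr(|g|\le7)\ge\frac{8-c}7.$$
Since $p\nmid|P|$, the Brauer character of $V$ is the character of a $\mathbb CP$-module $\widetilde V$ (see [8, Theorem 15.13]). Moreover, $\dim C_V(g)=\dim C_{\widetilde V}(g)$ for all $g\in P$. By Theorem 5.3,
$$\operatorname{fix}(P,V)\ge\delta,$$
where $\delta>0$ depends only on $c$.

Let $g\in P$ satisfy $C_V(g)\ne0$. The map $v\mapsto(gv)^{|g|}$ is an endomorphism of $V$. It is non-zero, because it acts on $C_V(g)$ as multiplication by $|g|$. So a proportion at least $1-1/p$ of the elements of $gV$ have order divisible by $p$. Hence
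$$c\ge o(G)\ge(p-1)\operatorname{fix}(P,V)\ge(p-1)\delta,$$
and $p$ is $c$-bounded.

(2) For $p=2$ take $G=C_2$. For odd $p$, take $P$, $P_0$ and $z$ as in Lemma 3.3. Let $V=(1-z)\mathbb F_pP$, so that $V\ne0$ and $z$ acts on $V$ as $-1$. The group $G=V\rtimes P$ is solvable, and $p$ divides its order.

If $g\in P\setminus P_0$ and $v\in V$, then $(gv)^4$ lies in $zV$, which consists of involutions. So $|gv|=8$. The remaining elements of $G$ have order at most $4p$ and form a subgroup of index $2^n$. Therefore
$$o(G)\le8+\frac{4p}{2^n},$$
which is less than $c$ for large $n$. ∎
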